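\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\ord}{ord}
\def\NN{\mathbf N}
\def\ZZ{\mathbf Z}
\def\QQ{\mathbf Q}
\def\RR{\mathbf R}
\def\kk{\mathbf k}
\let\phi\varphi

\begin{document}

\title[Generating sequences in arbitrary rank]{Generating sequences on hypersurface singularities for valuations of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian local domain with quotient field $K$, dominated by a valuation $\nu$. Let $f(z)\in A[z]$ be unitary and irreducible over $K$, and let $\omega$ extend $\nu$ to $K[z]/(f(z))$. We prove that if the extension has no defect, then for all sufficiently large birational extensions $A_1$ of $A$ the ring $\gr_\omega(A_1[z]/(f(z)))$ is a finite free $\gr_\nu(A_1)$-module, with a triangular presentation which does not depend on $A_1$. No assumption is made on the rank, the residue fields or separability. We also give a necessary and sufficient condition. Finite generating sequences for $\omega$ and its coarsenings exist over some $A_1$ if and only if a certain divisor of the defect, the formal defect, equals $1$. For separable extensions in rank one, it follows from our proof that finite generation for a single pair of Noetherian local rings, of any dimension, excludes defect. In rank two this is false unless the coarsenings are taken into account.
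\end{abstract}

\maketitle

\section{Introduction}

The key polynomials of MacLane \cite{M1}, \cite{M2}, generalized by Vaqui\'e \cite{V}, describe how a valuation of a field extends to a simple algebraic extension. The study of singularities requires more. There the valuation dominates a Noetherian local ring, and Teissier's approach to local uniformization \cite{T1}, \cite{T2} asks for generators and relations of the associated graded ring of this local ring. The passage from fields to rings is not formal. There may be infinitely many key polynomials, and it may be impossible to gather their coefficients in one local ring of a blowing up.

Let $A$ be a Noetherian local domain with quotient field $K$, dominated by a valuation $\nu$ of $K$. Let $f(z)\in A[z]$ be unitary and irreducible over $K$, and let $\omega$ be an extension of $\nu$ to $L=K[z]/(f(z))$. We write $e(\omega/\nu)$, $f(\omega/\nu)$ and $\delta(\omega/\nu)$ for the ramification index, the residue degree and the defect. A \emph{generating sequence} of the extension is a family of elements of $A[z]/(f(z))$ whose initial forms generate $\gr_\omega(A[z]/(f(z)))$ as a $\gr_\nu(A)$-algebra. We ask when a finite one exists after a birational extension of $A$.

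Our starting point is a theorem of Cutkosky, Mourtada and Teissier \cite[Theorem 8.2]{CMT}. They assume that $\nu$ has rank one, that $f$ is separable, and that $A$ is a Nagata ring containing an algebraically closed field which is the residue field of both $A$ and $\nu$. They show that $\delta(\omega/\nu)=1$ if and only if their version of MacLane's algorithm computes $\omega$ inside $A_1[z]$ for some birational extension $A_1$. They deduce that $\gr_\omega(A_1[z]/(f(z)))$ is then a finitely presented $\gr_\nu(A_1)$-module. They also show that in rank two the algorithm can fail to compute $\omega$ in a defectless extension, because of limit key polynomials \cite[Section 10]{CMT}.

Finite generation is known in some other cases. If $\omega$ is the only extension of $\nu$ and the residue characteristic does not divide $\deg f$, no birational extension is needed. This is \cite[Theorem 5.1]{CMT}, extended to arbitrary residue fields by Ahmadian and Cutkosky \cite{AC}. For normal rings, Cutkosky proved finiteness after blowing up, in any rank, for function fields over a field of characteristic zero and for unramified extensions \cite[Theorem 1.5 and Proposition 1.7]{C2}. In the other direction, he asked in \cite{C1} whether finite generation forces an extension to be defectless. He proved that it does for separable extensions of two dimensional excellent regular local rings \cite[Theorem 0.1]{C1}.

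\medskip
We now describe our results. The first is that the finite presentation of \cite[Theorem 8.2]{CMT} needs none of the hypotheses listed above. If $\delta(\omega/\nu)=1$, there are a birational extension $A_0$ and unitary polynomials $\phi_1,\ldots,\phi_k\in A_0[z]$ such that
$$
\gr_\omega(A_1[z]/(f(z)))\cong \gr_\nu(A_1)[Z_1,\ldots,Z_k]/(H_1,\ldots,H_k)
$$
for \emph{every} birational extension $A_1$ of $A_0$. Here $Z_i$ corresponds to the initial form of $\phi_i$, and $H_i\in\gr_\nu(A_0)[Z_1,\ldots,Z_i]$ is unitary in $Z_i$. The $H_i$ are binomials when $f(\omega/\nu)=1$. Freeness over $\gr_\nu(A_1)$ also holds when the hypersurface is replaced by any finite $A$-algebra $B$ with quotient field $L$, and $A_1[z]/(f(z))$ by the ring $A_1B$.

The second result is an exact criterion. In Section \ref{SecFormal} we define the \emph{formal defect} $\delta_A(\omega/\nu)$. It divides $\delta(\omega/\nu)$. The two are equal if the residue field extensions at the nonmaximal primes of the valuation ring are separable, which in rank one just means that $L/K$ is separable. Our main theorem, Theorem \ref{Main}, shows that the following are equivalent:
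\begin{itemize}
\item $\delta_A(\omega/\nu)=1$;
\item over some birational extension, unitary polynomials of each degree reach values as large as they do over $K$;
\item over some birational extension, $\omega$ and each of its coarsenings have a finite generating sequence.
\end{itemize}
The presentation above holds under these conditions. The second condition is the form which the realization of the algorithm in $A_1[z]$ takes in arbitrary rank (Subsection \ref{SubVaq}). Corollary \ref{CorRank1} answers Cutkosky's question for separable extensions in rank one, in all dimensions and without regularity or excellence.

Section \ref{SecEx} shows that the criterion cannot be simplified in the obvious ways. The formal defect can be replaced neither by the defect, even for separable $f$, nor by the defect of the completions. The coarsenings cannot be omitted either. We do not normalize $A_1B$, and so we do not answer \cite[Question 1.4]{C2}, which concerns integral closures.

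Several of the ideas have antecedents. The study of the values of unitary polynomials of a fixed degree goes back to Okutsu; see \cite{AGNR}. The linear algebra of Lemma \ref{LemLin} belongs to the theory of valuation bases \cite{CKR}. Kuhlmann \cite{K2} showed that approximation of elements of a Henselization is governed by convex subgroups, and Nart and Novacoski \cite{NN} computed the defect from key polynomials in arbitrary rank. The formal defect is modelled on the completion defect \cite{KN}. The expansions in the proof of Proposition \ref{PropNec} are in the spirit of Teissier's valuative Cohen theorem \cite{T2}.

\medskip
We write $R_\nu$, $m_\nu$ and $G_\nu$ for the valuation ring of $\nu$, its maximal ideal and the value group. A \emph{birational extension} of $A$ is the localization of a finitely generated $A$-subalgebra of $R_\nu$ at the center of $\nu$. These rings are Noetherian and form a directed system with union $R_\nu$. For general facts on valuations we refer to \cite{E} and \cite{EP}.

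\section{Valuations, coarsenings and graded rings}\label{SecPre}

Let $v$ be a valuation of a field $F$. For an additive subgroup $M$ of $F$ we set
$$
\gr_v(M)=\bigoplus_{\gamma\in G_v}\{g\in M\mid v(g)\ge\gamma\}/\{g\in M\mid v(g)>\gamma\}\subset \gr_v(F).
$$
Its nonzero homogeneous elements are the initial forms $\In(g)$ with $0\ne g\in M$. Nonzero homogeneous elements of $\gr_v(F)$ are invertible, so graded $\gr_v(F)$-modules are free.

If $F\subset F'$ is a finite extension of valued fields, the rank $[\gr_v(F'):\gr_v(F)]$ is the product of the ramification index and the residue degree. If $y_1,\ldots,y_m\in F'$ have initial forms which are linearly independent over $\gr_v(F)$, then $v(\sum a_iy_i)=\min v(a_iy_i)$ for all $a_i\in F$. The defect of the extension is $[F'^h:F^h]/[\gr_v(F'):\gr_v(F)]$, where $h$ denotes Henselization. By Ostrowski's lemma it is a power of the characteristic exponent of the residue field.

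\begin{Lemma}\label{LemLin}
Let $F\subset F'$ be a finite extension of valued fields and let $V$ be an $F$-subspace of $F'$.
\begin{enumerate}
\item[1)] Let $b\in F'\setminus V$. If $v$ has no maximum on $b+V$, then $\gr_v(V+Fb)=\gr_v(V)$. If it has a maximum, attained at $h$, then $\gr_v(V+Fb)=\gr_v(V)\oplus\gr_v(F)\In(h)$.
\item[2)] If $[F':F]=[\gr_v(F'):\gr_v(F)]$, then $\dim_FV$ is the rank of $\gr_v(V)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An element of $V+Fb$ outside $V$ is a scalar multiple of some $g\in b+V$. If some $g'\in b+V$ has larger value, then $\In(g)=\In(g-g')\in\gr_v(V)$. Otherwise $v(g)=v(h)$, and $\In(g)-\In(h)\in\gr_v(V)$. The maximality of $v(h)$ gives $\In(h)\notin\gr_v(V)$, so the sum is direct. This proves 1).

By 1), the difference between $\dim_F V$ and the rank of $\gr_v(V)$ does not decrease when $V$ grows. Under the hypothesis of 2) it vanishes for $V=0$ and for $V=F'$.
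\end{proof}

\begin{Lemma}\label{LemDisc}
Let $v$ be a real valued valuation of $F$, let $C$ be a Noetherian subring of $R_v$, and let $M\subset F$ be a finitely generated $C$-module. For each $\tau\in\RR$, the valuation $v$ takes only finitely many values less than $\tau$ on $M$.
\end{Lemma}

\begin{proof}
We may localize at $P=C\cap m_v$. The values on $P$ have a positive lower bound, and the values on $M$ are bounded below. So $M/\{g\in M\mid v(g)\ge\tau\}$ is killed by a power of $P$, and has finite length. This length bounds the number of values.
\end{proof}

Now let $(K,\nu)\subset(L,\omega)$ be a finite extension, with $\nu$ of finite rank $r\ge 1$. The rank is finite whenever $\nu$ dominates a Noetherian local domain with quotient field $K$ \cite[Appendix 2]{ZS}. Let
$$
G_\omega=\Delta_0\supset\Delta_1\supset\cdots\supset\Delta_r=0
$$
be the convex subgroups. The \emph{coarsening} $\omega_j$ is $\omega$ taken modulo $\Delta_j$, and $\nu_j$ is its restriction to $K$. Thus $\omega_0$ is trivial, $\omega_r=\omega$, and $R_{\nu_j}$ is a localization of $R_\nu$.

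For $1\le j\le r$, let $K_j\subset L_j$ be the residue fields of $\nu_{j-1}$ and $\omega_{j-1}$. When $j$ is fixed, $[g]$ denotes the residue in $L_j$ of $g\in R_{\omega_{j-1}}$. The field $L_j$ carries a rank one valuation $v_j$, with values in $\Delta_{j-1}/\Delta_j\subset\RR$, such that $v_j([g])=\omega_j(g)$ when $[g]\neq0$. We call the valued extension $K_j\subset L_j$ the $j$-th \emph{layer}. Note that $K_1=K$ and $L_1=L$.

The following formula is well known. We include a proof for completeness.

\begin{Lemma}\label{LemMult}
The defect $\delta(\omega/\nu)$ is the product of the defects of the layers.
\end{Lemma}

\begin{proof}
Suppose $r\geq 2$, and let $\overline\nu$, $\overline\omega$ be the valuations induced by $\nu$, $\omega$ on $K_2$, $L_2$. By induction it suffices to prove that $\delta(\omega/\nu)=\delta(\omega_1/\nu_1)\delta(\overline\omega/\overline\nu)$.

Extend $\omega$ to an algebraic closure of $L$. For $F=K$ or $L$, let $I_F\subset D'_F$ be the absolute inertia and decomposition groups of $F$ for the rank one coarsening, and let $D_F$ be the decomposition group for the valuation itself. Then $D'_F/I_F$ is the absolute Galois group of $F_2$, and $D_F$ is the preimage in $D'_F$ of the decomposition group $\overline D_F$ of the induced valuation. Put $q=[L:K]_{\rm ins}[I_K:I_L]$, and write $n(\cdot)$ for the degree of the extension of Henselizations. We obtain
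\begin{gather*}
n(\omega/\nu)=q\,[\overline D_K:\overline D_L],\qquad n(\omega_1/\nu_1)=q\,[L_2:K_2]_{\rm sep},\\
n(\overline\omega/\overline\nu)=[L_2:K_2]_{\rm ins}[\overline D_K:\overline D_L].
\end{gather*}
Hence $n(\omega/\nu)f(\omega_1/\nu_1)=n(\omega_1/\nu_1)n(\overline\omega/\overline\nu)$. The formula follows, since $e(\omega/\nu)=e(\omega_1/\nu_1)e(\overline\omega/\overline\nu)$ and $f(\omega/\nu)=f(\overline\omega/\overline\nu)$.
\end{proof}

\section{The construction of generating sequences}\label{SecGen}

In this section $(K,\nu)\subset(L,\omega)$ is any extension of valued fields of finite degree $n$. Fix an ordered basis $b_0,\ldots,b_{n-1}$ of $L$ over $K$. For a subring $C$ of $K$ and $0\le d<n$, set
$$
U_d(C)=b_d+Cb_{d-1}+\cdots+Cb_0.
$$
We say that $C$ is \emph{sufficient} (for $\omega$ and this basis) if for every $d$ and every $g\in U_d(K)$ there exists $h\in U_d(C)$ with $\omega(h)\ge\omega(g)$. This property passes to larger rings and to coarsenings of $\omega$.

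The main case is the \emph{power basis} $b_i=\theta^i$ of $L=K[z]/(f(z))$, where $\theta$ is the class of $z$. Then $U_d(C)$ is the set of unitary polynomials of degree $d$ over $C$. For $g\in K[z]$ we write $\omega(g)$ and $\In(g)$ for the value and the initial form of $g(\theta)$.

\begin{Theorem}\label{ThmPres}
Suppose that $f(z)\in C[z]$ and that $C$ is sufficient for the power basis. Then there exist unitary polynomials $\phi_1,\ldots,\phi_k\in C[z]$, integers $n_i\ge2$ with $n_1\cdots n_k=e(\omega/\nu)f(\omega/\nu)$, and polynomials $H_i\in\gr_\nu(C)[Z_1,\ldots,Z_i]$ with the following properties.
\begin{enumerate}
\item[1)] $H_i$ is unitary of degree $n_i$ in $Z_i$, and is homogeneous when each $Z_l$ has weight $\omega(\phi_l)$.
\item[2)] For every ring $C'$ with $C\subset C'\subset K$, the map $Z_i\mapsto\In(\phi_i)$ induces an isomorphism
$$
\gr_\nu(C')[Z_1,\ldots,Z_k]/(H_1,\ldots,H_k)\cong\gr_\omega(C'[z]/(f(z))).
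$$
\item[3)] If $f(\omega/\nu)=1$, then $H_i=Z_i^{n_i}-\In(c_i)Z_1^{j_1(i)}\cdots Z_{i-1}^{j_{i-1}(i)}$ with $c_i\in C$ and $0\le j_l(i)<n_l$.
\end{enumerate}
\end{Theorem}

We first prove a linear version, valid for any basis.

\begin{Proposition}\label{PropFree}
Suppose that $C$ is sufficient. Let $T$ be the set of $d$ such that $\omega$ has a maximum on $U_d(K)$. For $d\in T$, let $h_d\in U_d(C)$ attain this maximum. Then $T$ has $e(\omega/\nu)f(\omega/\nu)$ elements, and for every $C$-submodule $M$ of $K$,
$$
\gr_\omega(Mb_0+\cdots+Mb_{n-1})=\bigoplus_{d\in T}\gr_\nu(M)\In(h_d).
$$
\end{Proposition}

\begin{proof}
By Lemma \ref{LemLin}, the $\In(h_d)$ form a basis of $\gr_\omega(L)$ over $\gr_\nu(K)$. This gives the cardinality of $T$ and shows that the sum is direct. The sum is clearly contained in the left side.

Let $g=m_db_d+\cdots+m_0b_0$ with $m_i\in M$ and $m_d\ne0$. We show by induction on $d$ that $\In(g)$ lies in the sum. If $d\in T$, put $h=h_d$. If $d\notin T$, choose $h\in U_d(C)$ with $\omega(h)>\omega(g/m_d)$. In both cases $g=m_dh+g'$, where $g'\in\sum_{i<d}Mb_i$ and both summands have value at least $\omega(g)$. So $\In(g)$ is the sum of their classes in degree $\omega(g)$. The class of $m_dh$ is either zero or $\In(m_d)\In(h_d)$. The class of $g'$ lies in the sum by induction.
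\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPres}]
We construct graded rings
$$
\gr_\nu(K)=E_0\subset E_1\subset\cdots\subset E_k=\gr_\omega(L).
$$
Each is a domain which is finite over $E_0$, so its nonzero homogeneous elements are invertible.

Suppose that $E_{i-1}\ne\gr_\omega(L)$. Let $g\in K[z]$ be a unitary polynomial of least degree $d_i$ with $g(\theta)\neq 0$ and $\In(g)\notin E_{i-1}$. Then $0<d_i<n$. Nonzero polynomials of smaller degree have initial forms in $E_{i-1}$, so $g$ attains the maximum of $\omega$ on $U_{d_i}(K)$. Choose $\phi_i\in U_{d_i}(C)$ with the same value. Then $\In(\phi_i)-\In(g)\in E_{i-1}$, so $\In(\phi_i)\notin E_{i-1}$. Let $n_i\ge 2$ be the degree of $\In(\phi_i)$ over $E_{i-1}$, and set $E_i=E_{i-1}[\In(\phi_i)]$.

The process stops after $k$ steps, with $n_1\cdots n_k=e(\omega/\nu)f(\omega/\nu)$. Put $d_{k+1}=n$. Call $\phi^J=\phi_1^{j_1}\cdots\phi_k^{j_k}$ \emph{standard} if $0\le j_l<n_l$ for all $l$. The initial forms of the standard monomials in $\phi_1,\ldots,\phi_i$ are a basis of $E_i$ over $E_0$.

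Let $g\ne0$ have degree less than $n_id_i$. Expand $g=\sum_{l<n_i}g_l\phi_i^l$ with $\deg g_l<d_i$. The initial forms of the nonzero $g_l$ lie in $E_{i-1}$, so no cancellation occurs. Hence
\begin{equation}\label{eqExp}
\omega(g)=\min_l\omega(g_l\phi_i^l)<\infty\quad\text{and}\quad\In(g)\in E_i.
\end{equation}
It follows that $n_id_i\le d_{i+1}$. By induction on $i$, the standard monomials in $\phi_1,\ldots,\phi_i$ have distinct degrees, all less than $n_id_i$.

We claim that each of them has maximal value among the unitary polynomials of its degree. This is clear for $i=0$. Let $g$ be unitary of degree $j_1d_1+\cdots+j_id_i$, with $0\le j_l<n_l$. In its expansion in $\phi_i$, the coefficient $g_{j_i}$ is unitary of degree $j_1d_1+\cdots+j_{i-1}d_{i-1}$. By (\ref{eqExp}) and induction,
$$
\omega(g)\le\omega(g_{j_i}\phi_i^{j_i})\le\omega(\phi_1^{j_1}\cdots\phi_i^{j_i}),
$$
which proves the claim.

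There are $|T|$ standard monomials, so we may take them as the $h_d$ of Proposition \ref{PropFree}. With $M=C'$ this gives
\begin{equation}\label{eqBasis}
\gr_\omega(C'[\theta])=\bigoplus_{\phi^J\ \rm standard}\gr_\nu(C')\In(\phi^J).
\end{equation}
Express $\In(\phi_i)^{n_i}$ in this basis, with $C'=C$. Since this element lies in $E_i$, only monomials in $\phi_1,\ldots,\phi_i$ occur. The resulting relation is $H_i$, and it satisfies 1). The quotient ring in 2) is free over $\gr_\nu(C')$ on the $Z^J$ with $0\le j_l<n_l$, so 2) follows from (\ref{eqBasis}).

If $f(\omega/\nu)=1$, the values of the standard monomials are distinct modulo $G_\nu$. So just one of them occurs in the expression of $\In(\phi_i)^{n_i}$. It does not involve $\phi_i$, for otherwise $\In(\phi_i)$ would have degree less than $n_i$ over $E_{i-1}$. This proves 3).
\end{proof}

The valuation ring itself is always sufficient, even when there is defect.

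\begin{Lemma}\label{LemNak}
Let $N$ be a finitely generated $R_\nu$-submodule of $L$ which spans $L$ over $K$. Then $N$ has a basis for which $R_\nu$ is sufficient. If $N=R_\nu[\theta]$ with $f(z)\in R_\nu[z]$, the power basis has this property.
\end{Lemma}

\begin{proof}
The module $N$ is free of rank $n$. For $\gamma\in G_\omega$, let $N_\gamma=\{g\in N\mid\omega(g)\ge\gamma\}$, and let $\overline N_\gamma$ be its image in $\overline N=N/m_\nu N$. These subspaces form a chain. So $N$ has a basis $b_0,\ldots,b_{n-1}$ such that for each $\gamma$ there is an $s$ with
\begin{equation}\label{eqCompl}
\overline N=\overline N_\gamma\oplus\langle\overline b_0,\ldots,\overline b_{s-1}\rangle.
\end{equation}
The power basis of $R_\nu[\theta]$ satisfies (\ref{eqCompl}). Indeed, $\overline N_\gamma$ is then an ideal of $(R_\nu/m_\nu)[z]/(\overline f)$, and we take for $s$ the degree of the divisor of $\overline f$ which generates it.

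Let $g\in U_d(K)$ and $\gamma=\omega(g)$. One coordinate of $g$ is $1$, so there is $c\in R_\nu$ with $cg\in N\setminus m_\nu N$. The class of $cg$ is a nonzero element of $\overline N_\gamma\cap\langle\overline b_0,\ldots,\overline b_d\rangle$. Hence $s\le d$ in (\ref{eqCompl}). By Nakayama's lemma, $N=N_\gamma+\sum_{i<d}R_\nu b_i$. Decomposing $b_d$ accordingly, we find an element of $U_d(R_\nu)\cap N_\gamma$.
\end{proof}

\subsection{Comparison with the algorithms of MacLane and Vaqui\'e}\label{SubVaq}
This subsection is not used in the proofs. We work with the power basis and a ring $C$ containing the coefficients of $f$.

Suppose that MacLane's algorithm computes $\omega$ with key polynomials in $C[z]$, as in \cite[Theorem 8.2]{CMT}. A unitary $g$ of degree $d<n$ then has an expansion in monomials in the key polynomials, all of whose terms have value at least $\omega(g)$. The term of degree $d$ lies in $U_d(C)$. So $C$ is sufficient.

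Conversely, suppose that $C$ is sufficient. At each stage of Vaqui\'e's algorithm \cite[Section 7]{CMT} one has an increasing family of valuations $\mu_\alpha$. The next key polynomials, or limit key polynomials, are taken from the set $\Sigma$ of unitary $\phi$ of least degree with $\mu_\alpha(\phi)<\omega(\phi)$ for all $\alpha$. Given $\phi\in\Sigma$, choose a unitary $\phi'\in C[z]$ of the same degree with $\omega(\phi')\ge\omega(\phi)$. For large $\alpha$ we have
$$
\mu_\alpha(\phi'-\phi)=\omega(\phi'-\phi)\ge\omega(\phi)>\mu_\alpha(\phi),
$$
so $\phi'\in\Sigma$. Thus at every stage $C[z]$ contains a set of key polynomials with cofinal values.

\section{Henselization and the formal defect}\label{SecFormal}

From now on $A$ is a Noetherian local domain with quotient field $K$, dominated by a valuation $\nu$ of rank $r\ge1$, and $(L,\omega)$ is a finite extension of $(K,\nu)$.

Fix $j$ with $1\le j\le r$. Let $\widehat K_j\subset\widehat L_j$ be the completions for $v_j$. For a birational extension $A_1$ of $A$, let $\widetilde A_1$ be the closure in $\widehat K_j$ of the image of $A_1$ in $K_j$. We define $K_j^A\subset\widehat K_j$ to be the union of the closures of all finitely generated $A_1$-submodules of $K_j$, where $A_1$ runs over the birational extensions of $A$. It contains $K_j$, and it does not change if $A$ is replaced by a birational extension.

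\begin{Lemma}\label{LemField}
\begin{enumerate}
\item[1)] If $\alpha\in K_j^A$ and $v_j(\alpha)>0$, then $\alpha\in\widetilde A_1$ for some birational extension $A_1$.
\item[2)] $K_j^A$ is a field, and it is Henselian for $v_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\alpha$ be as in 1), lying in the closure of a finitely generated module $M$ over a birational extension $A'$. Then $\alpha$ lies in the closure of the submodule $M^+$ of elements of positive value. Since $A'$ is Noetherian, $M^+$ is finitely generated. Its generators lift to elements of $K$ with $\nu_j>0$, and these belong to $R_\nu$. Any $A_1$ containing $A'$ and the lifts satisfies 1).

The set $K_j^A$ is a ring, since the birational extensions form a directed system. A nonzero element can be written as $c(1-\beta)$ with $c\in K_j$, $\beta\in K_j^A$ and $v_j(\beta)>0$. By 1), $\beta$ lies in some $\widetilde A_1$, and so does $(1-\beta)^{-1}=\sum\beta^i$. Thus $K_j^A$ is a field.

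To show that it is Henselian, we lift simple roots. Let $q$ be a polynomial over its valuation ring, and let $a$ be an element of that ring with $v_j(q(a))>0$ and $v_j(q'(a))=0$. We may assume $q(a)\ne0$. With $\varepsilon=q(a)/q'(a)$ we have
$$
q(a+\varepsilon Y)/q(a)=1+Y+\sum_{i\ge2}\beta_iY^i,\qquad \beta_i\in K_j^A,\quad v_j(\beta_i)>0.
$$
By 1), all the $\beta_i$ lie in one ring $\widetilde A_1$. The map $Y\mapsto-1-\sum\beta_iY^i$ is a contraction of this complete ring. Its fixed point gives the required root of $q$.
\end{proof}

Let $L_j^A=K_j^AL_j\subset\widehat L_j$. By density, $K_j^A$ and $L_j^A$ have the same graded rings as $K_j$ and $L_j$. The \emph{formal defect} of $\omega$ over $\nu$ is the product of the defects of the extensions $K_j^A\subset L_j^A$:
$$
\delta_A(\omega/\nu)=\prod_{j=1}^r\frac{[L_j^A:K_j^A]}{[\gr_{v_j}(L_j):\gr_{v_j}(K_j)]}.
$$

\begin{Proposition}\label{PropCompare}
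The formal defect $\delta_A(\omega/\nu)$ divides $\delta(\omega/\nu)$. They are equal if all the layers $K_j\subset L_j$ are separable.
\end{Proposition}

\begin{proof}
By Lemma \ref{LemField}, $K_j^h\subset K_j^A\subset\widehat K_j$. Taking composita with $L_j$ gives
$$
[\widehat L_j:\widehat K_j]\le[L_j^A:K_j^A]\le[L_j^h:K_j^h].
$$
For a separable extension in rank one the outer degrees are equal \cite[Lemma 6.4]{CMT}. Now apply Ostrowski's lemma and Lemma \ref{LemMult}.
\end{proof}

\section{Defectless extensions of arbitrary rank}\label{SecMain}

\begin{Theorem}\label{Main}
Let $A$ be a Noetherian local domain with quotient field $K$, dominated by a valuation $\nu$ of $K$ of rank $r\ge 1$. Let $(L,\omega)$ be a finite extension of $(K,\nu)$, and let $B$ be a finite $A$-subalgebra of $L$ with quotient field $L$. The following are equivalent.
\begin{enumerate}
\item[1)] $\delta_A(\omega/\nu)=1$.
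\item[2)] For some birational extension $A_0$ of $A$, the $A_0$-module $A_0B$ has a basis for which $A_0$ is sufficient.
\item[3)] There is a birational extension $A_0$ of $A$ with the following property. For $1\le j\le r$ and every ring $A_1$ with $A_0\subset A_1\subset R_\nu$, the $\gr_{\nu_j}(A_1)$-module $\gr_{\omega_j}(A_1B)$ is free of rank $e(\omega_j/\nu_j)f(\omega_j/\nu_j)$, with a homogeneous basis which does not depend on $A_1$.
\item[4)] For some birational extension $A_1$ of $A$, the ring $\gr_{\omega_j}(A_1B)$ is a finitely generated $\gr_{\nu_j}(A_1)$-algebra for $1\le j\le r$.
\end{enumerate}
These conditions hold if $\delta(\omega/\nu)=1$. They are equivalent to $\delta(\omega/\nu)=1$ if all the layers are separable.

If they hold and $B=A[z]/(f(z))$ with $f$ unitary, then the basis in 2) can be taken to be the power basis. There are then $\phi_i\in A_0[z]$ and $H_i$ as in Theorem \ref{ThmPres} such that
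$$
\gr_\omega(A_1[z]/(f(z)))\cong\gr_\nu(A_1)[Z_1,\ldots,Z_k]/(H_1,\ldots,H_k)
$$
for every ring $A_1$ with $A_0\subset A_1\subset R_\nu$.
\end{Theorem}

In particular, $A_1$ can be taken normal when $A$ is a Nagata ring. The proof rests on two propositions. The first descends sufficiency from $R_\nu$ to a birational extension. Its idea is that, for each $d$, the absence of a maximum on $U_d(K)$ is detected in a single layer, where it comes from a convergent sequence.

\begin{Proposition}\label{PropSuff}
Suppose that $\delta_A(\omega/\nu)=1$ and that $R_\nu$ is sufficient for a basis $b_0,\ldots,b_{n-1}$ of $L$. Then some birational extension of $A$ is sufficient for this basis.
\end{Proposition}

\begin{proof}
We may treat each $d$ separately. If $\omega$ has a maximum on $U_d(K)$, it is attained at an element of $U_d(R_\nu)$, and we adjoin the coordinates of this element to $A$.

Otherwise, let $j\ge1$ be the least index such that $\omega_j$ has no maximum on $U_d(K)$. Write $v=v_j$. The valuation $\omega_{j-1}$ has a maximum $\gamma$ on $U_d(K)$, attained at some $h\in U_d(R_\nu)$. Set
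$$
Y=\Big\{g\in\sum_{i<d}R_{\nu_{j-1}}b_i\ \Big|\ \omega_{j-1}(g)\ge\gamma\Big\},\qquad V=\{[g/h]\mid g\in Y\}.
$$
Then $V$ is a $K_j$-subspace of $L_j$. By the maximality of $\gamma$, the set $h+Y$ consists of the $g\in U_d(R_{\nu_{j-1}})$ with $\omega_{j-1}(g)=\gamma$. The map $g\mapsto[g/h]$ sends $h+Y$ onto $1+V$, and
\begin{equation}\label{eqShift}
v([g/h])=\omega_j(g)-\omega_j(h)\quad\text{for }g\in h+Y.
\end{equation}
In particular $1\notin V$. For each $g\in h+Y$ there is $g'\in U_d(R_\nu)$ with $\omega_j(g')>\omega_j(g)$, and necessarily $g'\in h+Y$. So $v$ has no maximum on $1+V$, and $\gr_v(K_j+V)=\gr_v(V)$ by Lemma \ref{LemLin}.

Choose $g_1,\ldots,g_m\in Y$ such that the initial forms of the $u_i=[g_i/h]$ are a basis of $\gr_v(V)$. After multiplying by units of $R_{\nu_{j-1}}$, we may assume that the $g_i$ have coordinates in $R_\nu$.

Let $V'$ be the $K_j^A$-span of $K_j+V$ in $L_j^A$. Since $K_j+V$ is dense in $V'$, we have $\gr_v(V')=\gr_v(V)$. By hypothesis, 2) of Lemma \ref{LemLin} applies to $K_j^A\subset L_j^A$. Hence $V'$ has dimension $m$, and $u_1,\ldots,u_m$ is a basis of $V'$ over $K_j^A$. In particular $1$ lies in the closure of $V$, so $v$ is unbounded on $1+V$.

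Since $R_\nu$ is sufficient, we can now choose $h'\in U_d(R_\nu)\cap(h+Y)$ with $v([h'/h])>v(u_i)$ for all $i$. Write
$$
[h'/h]=\beta_1u_1+\cdots+\beta_mu_m,\qquad\beta_i\in K_j^A.
$$
The $\In(u_i)$ are independent, so $v(\beta_i)>0$ for all $i$. By Lemma \ref{LemField} there is a birational extension $A_0$ such that $\widetilde A_0$ contains the $\beta_i$, and $A_0$ contains the coordinates of $h'$ and of the $g_i$.

For $a_i\in A_0$, the element $h''=h'-\sum a_ig_i$ lies in $U_d(A_0)\cap(h+Y)$, and $[h''/h]=\sum(\beta_i-[a_i])u_i$. By (\ref{eqShift}), we can make $\omega_j(h'')-\omega_j(h)$ exceed any given real number.

Finally, let $g\in U_d(K)$. If $\omega_{j-1}(g)<\gamma$, then $\omega(g)<\omega(h')$. Otherwise $\omega_j(g)-\omega_j(h)$ lies in $\Delta_{j-1}/\Delta_j\subset\RR$, so $\omega(g)<\omega(h'')$ for a suitable $h''$.
\end{proof}

The second proposition shows that finite generation along $\omega_j$ controls the $j$-th layer.

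\begin{Proposition}\label{PropNec}
Let $B$ be a Noetherian ring with quotient field $L$ such that $A\subset B\subset R_\omega$, and let $1\le j\le r$. Suppose that $j=r$, or that $B$ is integral over $A$. If $\gr_{\omega_j}(B)$ is a finitely generated $\gr_{\nu_j}(A)$-algebra, then $K_j^A\subset L_j^A$ has no defect.
\end{Proposition}

\begin{proof}
Write $v=v_j$ and $e=e(\omega_j/\nu_j)$. Choose nonzero $g_1,\ldots,g_m\in B$ whose initial forms generate the algebra. We use multi-index notation.

\smallskip
\emph{Step 1. There are a birational extension $A_1$ and elements $t_i\in A_1$ with $\nu_j(t_i)=e\,\omega_j(g_i)$ such that each $u_i=[g_i^e/t_i]$ is integral over $\widetilde A_1$.}

We may treat each $i$ separately. If $j<r$ and $\omega_j(g_i)=0$, we take $t_i=1$ and use that $B$ is integral over $A$.

In the remaining cases, choose $t\in K$ with $\nu_j(t)=e\,\omega_j(g_i)$. The element $[g_i^e/t]$ has value zero and $K_j^A$ is Henselian. So its minimal polynomial $X^s+\alpha_1X^{s-1}+\cdots+\alpha_s$ over $K_j^A$ has $v(\alpha_l)\ge0$ for all $l$. Write $\alpha_l=[a_l]+\beta_l$ with $a_l\in R_{\nu_j}$ and $v(\beta_l)>0$. Choose $a\in R_\nu$ with $\nu_j(a)=0$ and $aa_l\in R_\nu$ for all $l$, and set $t_i=t/a$. Then $t_i\in R_\nu$, because either $\nu_j(t_i)>0$, or $j=r$ and $\nu(t_i)\geq 0$. The element $u_i$ satisfies a unitary equation with coefficients $[a^la_l]+[a]^l\beta_l$. By Lemma \ref{LemField}, these lie in $\widetilde A_1$ when $A_1$ is large enough.

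\smallskip
\emph{Step 2. There are nonzero $y_1,\ldots,y_q\in L_j$ such that every $x\in L_j$ has an expression}
\begin{equation}\label{eqRep}
x=\sum_{l=1}^q\alpha_ly_l\quad\text{with }\alpha_l\in K_j^A\text{ and }v(\alpha_ly_l)\ge v(x).
\end{equation}

Let $s$ bound the degrees of the integral equations of the $u_i$. For each $\rho\in\{0,\ldots,e-1\}^m$ with $\omega_{j-1}(g^\rho)\in G_{\nu_{j-1}}$, choose $c_\rho\in K$ with $\nu_{j-1}(c_\rho)=\omega_{j-1}(g^\rho)$. We take for the $y_l$ the elements
$$
[g^\rho/c_\rho]\,u^\sigma,\qquad\sigma\in\{0,\ldots,s-1\}^m.
$$

Let $x\ne0$. Since $KB=L$, we have $x=[p_0/c]$ with $p_0\in B$ and $c\in A$. Suppose that $p_i\in B$ has been constructed and that $[p_i/c]\ne0$. By the choice of $g_1,\ldots,g_m$, we can subtract from $p_i$ finitely many terms $ag^\tau$, with $a\in A$ and $\omega_j(ag^\tau)=\omega_j(p_i)$, so that the difference $p_{i+1}$ satisfies $\omega_j(p_{i+1})>\omega_j(p_i)$.

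The residues $[p_i/c]$ have strictly increasing values. They lie in the $B$-module
$$
\{[p/c]\mid p\in B,\ \omega_{j-1}(p/c)\ge0\},
$$
which is a quotient of an ideal of $B$ and so is finitely generated. By Lemma \ref{LemDisc}, they either reach $0$ or converge to $0$. Hence $x$ is a finite or convergent sum of nonzero terms $[ag^\tau/c]$, each of value at least $v(x)$.

Consider one term, and write $\tau=\rho+e\tau'$ with $0\le\rho_i<e$. Then $\omega_{j-1}(g^\rho)\in G_{\nu_{j-1}}$, and
$$
[ag^\tau/c]=[at^{\tau'}c_\rho/c]\cdot[g^\rho/c_\rho]\cdot u^{\tau'}.
$$
The first factor lies in the finitely generated $A_1$-module
$$
M_\rho=\{[a'c_\rho/c]\mid a'\in A_1,\ \nu_{j-1}(a'c_\rho/c)\ge0\}.
$$
By Step 1, the last factor is an $\widetilde A_1$-linear combination of the $u^\sigma$. Recall that $v(u_i)=0$ and that $v\ge0$ on $\widetilde A_1$. So our term is a linear combination of the $y_l$, with coefficients in the closure of $M_\rho$, and each summand has value at least that of the term.

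Now sum over all the terms. The coefficient of each $y_l$ converges in the closure of $\sum_\rho M_\rho$, which is contained in $K_j^A$. This proves (\ref{eqRep}).

\smallskip
\emph{Step 3. Conclusion.} Number the $y_l$ so that $\In(y_1),\ldots,\In(y_w)$ is a maximal $\gr_v(K_j)$-independent subfamily of their initial forms. Let $E$ be the $K_j^A$-span of $y_1,\ldots,y_w$. For $i>w$ there is a $K_j$-linear combination $y_i'$ of $y_1,\ldots,y_w$ with $v(y_i-y_i')>v(y_i)$. Applying (\ref{eqRep}) to $y_i-y_i'$ gives
$$
y_i\equiv\sum_{l>w}\alpha_{il}y_l\pmod E,\qquad\alpha_{il}\in K_j^A,\quad v(\alpha_{il}y_l/y_i)>0.
$$
The matrix $I-(\alpha_{il})$ is conjugate to $I-(\alpha_{il}y_l/y_i)$, whose determinant has value zero. So it is invertible over $K_j^A$, and all the $y_i$ lie in $E$. By (\ref{eqRep}), $L_j^A=E$. Therefore
$$
[L_j^A:K_j^A]\le w\le[\gr_v(L_j):\gr_v(K_j)],
$$
and there is no defect.
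\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Assume 1). By Lemma \ref{LemNak}, the $R_\nu$-module $R_\nu B$ has a basis $b_0,\ldots,b_{n-1}$ for which $R_\nu$ is sufficient. If $B=A[z]/(f(z))$, we take the power basis. By Proposition \ref{PropSuff}, some birational extension $A_0$ is sufficient. Fix a finite set of generators of the $A$-module $B$. Enlarge $A_0$ by the finitely many elements of $R_\nu$ needed to express the $b_i$ and these generators in terms of each other. Then $A_0B=\bigoplus A_0b_i$, which proves 2).

Assume 2). The ring $A_0$ is sufficient for each $\omega_j$. Proposition \ref{PropFree}, applied to $\omega_j$ with $C=A_0$ and $M=A_1$, gives 3). Clearly 3) implies 4).

Assume 4). Proposition \ref{PropNec} applies to $A_1\subset A_1B$ for every $j$. Hence $\delta_A(\omega/\nu)=\delta_{A_1}(\omega/\nu)=1$.

The remaining assertions follow from Proposition \ref{PropCompare} and Theorem \ref{ThmPres}.
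\end{proof}

In rank one only $\omega$ itself occurs in the criterion, and the upper ring need not be finite over the lower one.

\begin{Corollary}\label{CorRank1}
Suppose that $\nu$ has rank one. Then $\delta_A(\omega/\nu)=1$ if and only if there exist a birational extension $A_1$ of $A$ and a Noetherian ring $B_1$ with quotient field $L$ such that $A_1\subset B_1\subset R_\omega$ and $\gr_\omega(B_1)$ is a finitely generated $\gr_\nu(A_1)$-algebra. If $L$ is separable over $K$, this happens if and only if $\delta(\omega/\nu)=1$.
\end{Corollary}

\begin{proof}
Finite generation implies $\delta_A(\omega/\nu)=1$ by Proposition \ref{PropNec} with $j=r=1$. For the converse, apply Theorem \ref{Main} to any finite $A$-subalgebra of $L$ with quotient field $L$. The last assertion follows from Proposition \ref{PropCompare}.
\end{proof}

\section{Three examples with defect}\label{SecEx}

In this section $\kk$ is an algebraically closed field of characteristic $p>0$. The first example shows that in higher rank the formal defect is needed even for separable polynomials. It places F.~K.~Schmidt's example (see \cite[Example 8.3]{CMT}) in the second layer.

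\begin{Example}
There is a separable hypersurface extension of rank two with $\delta(\omega/\nu)=p$ and $\delta_A(\omega/\nu)=1$.
\end{Example}

Let $A=\kk[x,y,u]_{(x,y,u)}$ and $f(z)=z^p-uz-y$, so that $L=\kk(x,\theta,u)$. Let $s\in x\kk[[x]]$ be transcendental over $\kk(x)$. Embed $L$ in $\kk((x))((u))$ by $\theta\mapsto s$, and let $\omega$ be the $u$-adic valuation composed with the $x$-adic valuation.

The second layer is $\kk(x,s^p)\subset\kk(x,s)$. It is immediate and purely inseparable of degree $p$, so its defect is $p$. The first layer has residue degree $p=[L:K]$, and hence no defect. Thus $\delta(\omega/\nu)=p$. The closure of the image of $A$ in $\widehat K_2$ is $\kk[[x]]$, which contains $s$. So $L_2^A=K_2^A$ and $\delta_A(\omega/\nu)=1$.

\medskip
The next example shows that $K_j^A$ cannot be replaced by the completion.

\begin{Example}
There is a hypersurface extension of rank one with $\widehat L=\widehat K$ and $\delta_A(\omega/\nu)=p$.
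\end{Example}

Let $\ell\ne p$ be a prime and $\gamma_i=i+\ell^{-i}$. In the Hahn series field $\kk((x^{\QQ}))$, with its valuation $\ord$, set $\theta=\sum_{i\ge1}x^{\gamma_i}$ and $y=\theta^p$. Let $A=\kk[x,y]_{(x,y)}$ and $L=K(\theta)$. Put $F_m=\kk((x^{1/\ell^m}))$.

We have $F_0\subset\widehat K$. If $F_{m-1}\subset\widehat K$, then $y-\sum_{i<m}x^{p\gamma_i}$ lies in $\widehat K$ and has order $p\gamma_m$. So $\ell^{-m}$ is a value of $\widehat K$, and Hensel's lemma gives $F_m\subset\widehat K$. It follows that $\theta\in\widehat K$.

For $c>0$, let $\mathcal R_c$ be the set of series $a$ of nonnegative order such that for each $m\ge c$ there is $a_m\in F_m$ with $\ord(a-a_m)\ge pm-c$. These sets are closed rings which increase with $c$, and each contains the inverses of its elements of order zero. Every element of $R_\nu$ lies in some $\mathcal R_c$, as one sees by substituting $\sum_{i\le m}x^{p\gamma_i}$ for $y$ in a rational function of $x$ and $y$. So each $\widetilde A_1$ is contained in some $\mathcal R_c$.

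On the other hand, $\ord(\theta-a)\le\gamma_{m+1}<m+2$ for all $a\in F_m$, so $\theta$ lies in no $\mathcal R_c$. By Lemma \ref{LemField}, $\theta\notin K_1^A$. Therefore $z^p-y$ is irreducible over $K_1^A$, and $\delta_A(\omega/\nu)=p$.

\medskip
Finally, condition 4) of Theorem \ref{Main} cannot be restricted to $j=r$, and Corollary \ref{CorRank1} fails in rank two.

\begin{Example}
There is a hypersurface extension of rank two, with $A$ regular and both layers separable, such that $\delta(\omega/\nu)=\delta_A(\omega/\nu)=p$ and $\gr_\omega(A[z]/(f(z)))=\gr_\nu(A)$.
\end{Example}

We construct a rank one extension with defect, and then enlarge the base ring until the two semigroups coincide.

Let $G=\ZZ+\ZZ\sqrt2$. In $\kk((t^G))$, set $u_1=t$, $u_2=t^{\sqrt2}$ and $F=\kk(u_1,u_2)$. Choose $0<\gamma_1<\gamma_2<\cdots<1$ in $G$, and let $\theta=\sum t^{\gamma_i}$. The partial sums form a pseudo convergent sequence in $F$, and both $\theta$ and $\theta+u_1$ are limits of it.

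This sequence has no limit in $F^h$. Indeed, $F^h$ lies in the closure of $F$, whose elements have only finitely many exponents below $1$. By the generalized stability theorem \cite{K1}, a function field with an Abhyankar valuation which is trivial on the ground field is defectless. So $F^h$ has no proper immediate algebraic extension, and the sequence is of transcendental type by \cite[Theorem 3]{Ka}. Its limits are therefore transcendental over $F$. By \cite[Theorem 2]{Ka}, the $F$-automorphism $\sigma$ of $F(\theta)$ with $\sigma(\theta)=\theta+u_1$ preserves orders. Since $\sigma$ fixes every monomial $ct^\gamma$, it preserves leading terms.

Let $P=\kk[u_1,u_2,\theta]$, and let $S$ be its semigroup of orders. Choose $w_1,w_2\in1+x\kk[[x]]$ algebraically independent over $\kk(x)$, and write $w^{a+b\sqrt2}=w_1^aw_2^b$. Let $\Omega=\kk((x))((t^G))$. Give it the rank two valuation $\omega$ which assigns to a series with leading term $c(x)t^\gamma$ the value $(\gamma,\ord_xc)$. The formula $\tau(\sum c_\gamma t^\gamma)=\sum c_\gamma w^\gamma t^\gamma$ defines an embedding of $\kk((t^G))$ in $\Omega$. Consider the homomorphism
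$$
\pi:\kk[x]\otimes_\kk P\otimes_\kk P\rightarrow\Omega,\qquad c\otimes g\otimes g'\mapsto c\,g\,\tau(g').
$$

A nonzero tensor can be written as a finite sum $\sum c_{\alpha\beta}\otimes g_\alpha\otimes g_\beta$, where $\alpha,\beta\in S$ and $g_\alpha\in P$ has leading term $t^\alpha$. Let $\gamma$ be the least $\alpha+\beta$ with $c_{\alpha\beta}\ne0$. The $w^\beta$ are linearly independent over $\kk(x)$, so the image of the tensor has leading term
\begin{equation}\label{eqLead}
\Big(\sum_{\alpha+\beta=\gamma}c_{\alpha\beta}w^\beta\Big)t^\gamma\neq 0.
\end{equation}
Thus $\pi$ is injective, and its image $Q$ is a polynomial ring in seven variables. Formula (\ref{eqLead}) also shows that the nonzero elements of $Q$ have values in $S\times\NN$, and that the automorphism $1\otimes\sigma\otimes1$ of $Q$ preserves leading terms.

Let $y=\theta^p-u_1^{p-1}\theta$, and let $A$ be the localization of
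$$
\kk[x,u_1,u_2,y,\tau(u_1),\tau(u_2),\tau(\theta)]
$$
at the origin. Set $f(z)=z^p-u_1^{p-1}z-y$. Then $L=K(\theta)$ is the quotient field of $Q$. It is Galois of degree $p$ over $K$, with group generated by $1\otimes\sigma\otimes1$. Hence $\omega_1$ is the only extension of $\nu_1$ to $L$.

Both $\nu_1$ and $\omega_1$ have value group $G$. Both have residue field $\kk(x,w_1,w_2)$, by (\ref{eqLead}) and because $w_i=\tau(u_i)/u_i\in K$. So the first layer is separable with defect $p$, and the second layer is a trivial extension. By Lemma \ref{LemMult} and Proposition \ref{PropCompare}, $\delta(\omega/\nu)=\delta_A(\omega/\nu)=p$.

The nonzero elements of $A[\theta]$ have values in $S\times\NN$. Every $(\beta,m)\in S\times\NN$ is already the value of an element $x^m\tau(g_\beta)$ of $A$. Since $\omega$ has residue field $\kk$, we conclude that $\gr_\omega(A[\theta])=\gr_\nu(A)$.

\end{document}
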